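# Short proofs for matching cut problems in graphs without long induced paths and cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Le proved that matching cut (MC), perfect matching cut (PMC) and disconnected perfect matching (DPM) are NP-complete in $\{3P_6,2P_7,P_{14}\}$-free 8-chordal graphs, with no subexponential algorithm under the Exponential Time Hypothesis. They also showed that DPM and PMC are polynomial in 4-chordal graphs. We give short, self-contained proofs of both theorems. For hardness we keep their graph, and show that one chain of five implications determines all its matching cuts. For PMC in 4-chordal graphs, one look at the end of a maximal induced path replaces their analysis of breadth-first-search levels. As a by-product, we show that PMC is NP-complete already in $\{2P_6,P_{13}\}$-free 7-chordal graphs.

## 1. Introduction and results

Split the vertices of a graph into two non-empty parts. If the edges between the parts form a matching, possibly empty, they are a *matching cut*. If that matching is perfect, they are a *perfect matching cut*. A perfect matching that contains a matching cut is a *disconnected perfect matching*. The problems MC, PMC and DPM ask whether a given graph has the respective object. All three are NP-complete [2, 6, 1].

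We consider graphs with no induced $t$-vertex path $P_t$, and *$k$-chordal* graphs, whose induced cycles all have length at most $k$. Feghali [5] showed that MC is NP-complete in $P_t$-free graphs for some $t$. Lucke, Paulusma and Ries obtained the following bounds.

**Theorem 1 ([11]).** *MC is NP-complete in $\{3P_5,P_{15}\}$-free graphs, and DPM is NP-complete in $\{3P_7,P_{19}\}$-free graphs.*

Excluding all induced cycles of length five or more makes MC tractable.

**Theorem 2 (Moshi [13]).** *MC is solvable in polynomial time in 4-chordal graphs.*

Le and Le proved the next two theorems, which are the subject of this paper. ETH stands for the Exponential Time Hypothesis.

**Theorem 3 ([8]).** *MC, PMC and DPM are NP-complete in $\{3P_6,2P_7,P_{14}\}$-free 8-chordal graphs. Under the ETH, none of them can be solved in time $2^{o(n)}$ on $n$-vertex graphs of this class. Both statements hold even under the promise that every matching cut of the input graph, if any, is perfect.*

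**Theorem 4 ([8]).** *DPM and PMC are solvable in polynomial time in 4-chordal graphs.*

The promise in Theorem 3 implies each of the three promises considered in [8], so the statement includes their promise versions. The survey table in [10] lists $3P_6$, $2P_7$ and $P_{14}$ as the best known bounds for PMC, and the last two also for MC. We know of no proofs of Theorems 3 and 4 other than the original ones.

**Our contributions.** We reprove both theorems in full, using no result of [8].

For Theorem 3, the graph and the two facts that bound its induced paths are due to Le and Le. We have not found a smaller gadget, so the simplification is in the analysis. The original proof uses a four-part lemma on matching cuts, a lemma on perfectness, a lemma for the converse, and a clique cutset decomposition for chordality. Here one chain of implications (Lemma 3) shows that each gadget has just three possible colorings. Both directions of the reduction and the promise can be read off from them. No decomposition is needed.

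For Theorem 4 the arguments are different from those of [8]. The DPM algorithm uses no forcing rules. The PMC algorithm ends with essentially the same constraints as in [8], but reaches them without distance levels and the three lemmas about them.

Le and Le ask whether any of the three problems stays hard in $P_t$-free graphs for some $t<14$, or in $k$-chordal graphs for some $k\le7$. A small change to the gadget answers both questions.

**Theorem 5.** *PMC is NP-complete in $\{2P_6,P_{13}\}$-free 7-chordal graphs. Under the ETH, it cannot be solved in time $2^{o(n)}$ on $n$-vertex graphs of this class.*

Section 2 collects the basic facts. Section 3 proves Theorems 3 and 5, Section 4 proves Theorem 4, and Section 5 lists what remains open.

## 2. Preliminaries

Graphs are finite and simple. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$, and $sH$ is the disjoint union of $s$ copies of $H$.

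As in [5, 11], we describe cuts by coloring the vertices red and blue. An edge is *cut* if its ends have different colors. A coloring is *valid* if every vertex has at most one neighbor of the other color. It is *perfect* if every vertex has exactly one, called its *private neighbor*. Matching cuts correspond to valid colorings that use both colors, and perfect matching cuts correspond to perfect colorings. Every valid coloring obeys the following rule.

> **(R)** A vertex with two neighbors of the same color has that color itself.

**Observation 1.** *In a valid coloring:*

1. *every clique with at least three vertices is monochromatic;*
2. *every subgraph $K_{2,3}$ is monochromatic;*
3. *a 4-cycle has either no cut edge or exactly two, and these are opposite.*

*Proof.* In the clique, two vertices have the same color. In $K_{2,3}$, two of the three degree-2 vertices do. In both cases (R) spreads this color to the remaining vertices. The cut edges of a cycle are even in number and form a matching, which gives the last claim. ∎

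An induced path, or an induced cycle of length at least four, meets a clique in at most two vertices. If there are two, they are consecutive. We use this without further mention.

**Lemma 1.** *Let $K$ be a clique of $G$ such that $G-K$ is $P_s$-free, where $s\ge2$. Then $G$ is $\{2P_s,P_{2s+1}\}$-free and $(s+1)$-chordal.*

*Proof.* Every induced $P_s$ meets $K$, so any two of them intersect or are joined by an edge. Deleting $K$ from an induced path leaves at most two paths, so the path has at most $2(s-1)+2$ vertices. From an induced cycle of length at least $s+2$, delete two consecutive vertices that include all its vertices in $K$. What remains is an induced path in $G-K$ with at least $s$ vertices, which is impossible. ∎

An instance of POSITIVE 1-IN-3SAT is a family of $m$ clauses, each a set of three variables. It asks for a *1-in-3 assignment*, which makes exactly one variable of every clause true. We use the following standard fact.

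**Fact 1.** *POSITIVE 1-IN-3SAT is NP-complete. Under the ETH, it cannot be solved in time $2^{o(m)}$.*

NP-completeness is due to Schaefer [14]. The lower bound combines the Sparsification Lemma [7] with the usual linear-size reduction from 3SAT [12, Theorem 7.2 and Exercise 7.1].

## 3. Hardness results: Proof of Theorem 3

All three problems are in NP. A perfect matching cut is a disconnected perfect matching, and a disconnected perfect matching contains a matching cut. Hence the three problems have the same answer on any graph whose matching cuts are all perfect, and one reduction producing such graphs is enough.

### 3.1. The reduction

Let $\phi$ be an instance of POSITIVE 1-IN-3SAT with $m\ge2$ clauses. For each clause $\{x_1,x_2,x_3\}$ take a separate *gadget* with vertices $p$, $q$ and $v_i,t_i,b_i,a_i$ for $i=1,2,3$. Its edges are
$$pv_i,\quad v_it_i,\quad t_ib_i,\quad a_iq,\qquad\text{and}\qquad b_ia_j\ \text{ for } i\ne j.$$
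The vertex $v_i$ *represents* the variable $x_i$.

```
      v1 --- t1 --- b1        a1
    /                            \
  p - v2 --- t2 --- b2        a2 - q       b_i a_j is an edge iff i ≠ j
    \                            /
      v3 --- t3 --- b3        a3
```
*Figure 1. The gadget. The six vertices $a_i,b_i$ induce a 6-cycle.*

The graph $G$ arises from the $m$ gadgets by making each of the following sets a clique:

- the set $F$ of all vertices $p$ and $q$;
- the set $T$ of all vertices $t_i$;
- for each variable $x$, the set $Q_x$ of all vertices representing $x$.

Up to notation, this is the graph of [8]. It has $14m$ vertices.

**Lemma 2.** *$G$ is $\{3P_6,2P_7,P_{14}\}$-free and 8-chordal.*

*Proof.* The components of $G-F-T$ are cliques $Q_x$ and 6-cycles. Hence
$$G-F-T\text{ is }P_6\text{-free}.\tag{1}$$
Take an induced path of $G-T$ that meets $F$, and follow it away from $F$ in either direction. From a vertex $p$ it enters a clique $Q_x$ and ends there after at most two vertices. From a vertex $q$ it can visit some $a_i$ and then some $b_j$, but any further vertex would be adjacent to $q$. So the path has at most $2+2+2$ vertices. Together with (1), this shows that
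$$G-T\text{ is }P_7\text{-free}.\tag{2}$$

By (2) and Lemma 1, $G$ is $2P_7$-free and 8-chordal. By (1), among any three induced copies of $P_6$, two meet the same clique $F$ or $T$. Thus $G$ is $3P_6$-free.

Suppose $u_1\dots u_{14}$ is an induced path. By (2), both halves meet $T$, so its vertices in $T$ are exactly $u_7$ and $u_8$. By (1), both $u_1\dots u_6$ and $u_9\dots u_{14}$ then meet $F$, which gives a chord. ∎

For $\{i,j,k\}=\{1,2,3\}$, let $\sigma_k$ be the following coloring of a gadget:
$$\text{red: } p,\,q,\,b_k,\,v_i,\,v_j,\,a_i,\,a_j;\qquad\quad \text{blue: } t_1,\,t_2,\,t_3,\,v_k,\,a_k,\,b_i,\,b_j.$$
Its cut edges are
$$pv_k,\quad t_kb_k,\quad qa_k,\quad v_it_i,\quad v_jt_j,\quad a_ib_j,\quad a_jb_i.$$
They form a perfect matching of the gadget, so $\sigma_k$ is a perfect coloring of it.

By Observation 1, $F$ and $T$ are monochromatic in every valid coloring of $G$. We always name the colors so that $F$ is red.

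**Lemma 3.** *A valid coloring of $G$ that uses both colors agrees on each gadget with one of $\sigma_1,\sigma_2,\sigma_3$.*

*Proof.* In each gadget, $q$ has at most one blue neighbor. So we can write $\{1,2,3\}=\{i,j,k\}$ with $a_i$ and $a_j$ red.

Suppose $T$ is red. Each $v$-vertex is adjacent to $p$ and to $T$, and each $b$-vertex is adjacent to $T$ and to $a_i$ or $a_j$. By (R) they are all red, and then so is $a_k$. This holds in every gadget, so no vertex is blue, a contradiction.

Hence $T$ is blue, and
$$a_i,a_j\text{ red}\ \Rightarrow\ b_k\text{ red}\ \Rightarrow\ v_k\text{ blue}\ \Rightarrow\ v_i,v_j\text{ red}\ \Rightarrow\ b_i,b_j\text{ blue}\ \Rightarrow\ a_k\text{ blue}.$$
The first and last steps are (R). The three middle steps hold because $t_k$, then $p$, then $t_i$ and $t_j$, have just received their one permitted neighbor of the other color. The resulting coloring is $\sigma_k$. ∎

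*Proof of Theorem 3.* Consider a matching cut of $G$. By Lemma 3, every vertex has a neighbor of the other color inside its own gadget. So the matching cut is perfect, as promised, and no edge between two gadgets is cut. In particular, each $Q_x$ is monochromatic. Declare $x$ true when $Q_x$ is blue. Since $\sigma_k$ has exactly one blue $v$-vertex, this is a 1-in-3 assignment.

Conversely, given a 1-in-3 assignment, color each gadget by $\sigma_k$, where $x_k$ is the true variable of its clause. Then $F$, $T$ and all $Q_x$ are monochromatic. No edge between two gadgets is cut, so the coloring is perfect.

The theorem now follows from Lemma 2, Fact 1 and $|V(G)|=14m$. ∎

### 3.2. Removing a clique: Proof of Theorem 5

This subsection is not needed for Theorem 3. It shows that for PMC alone the clique $F$ can be avoided. Subdivided gadgets were used for PMC earlier by Le and Telle [9], to obtain large girth.

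Start again from the $m$ separate gadgets, and replace each edge $pv_i$ by a path $p\,y_i\,r_i\,v_i$. Obtain $G^*$ by making each of the following sets a clique:

- the set $T^*$ of all vertices $t_i$ and $p$;
- each set $Q_x$;
- for each variable $x$, the set $R_x$ of all vertices $r_i$ whose neighbor $v_i$ lies in $Q_x$.

The graph $G^*$ has $20m$ vertices.

*The graph class.* By Lemma 1, it suffices to show that $G^*-T^*$ is $P_6$-free. Its components are of two kinds.

The first kind consists of $q$ and the 6-cycle of one gadget. It has seven vertices, nine edges and maximum degree three. Any six of its vertices therefore span at least six edges, whereas $P_6$ has five.

The second kind consists of $Q_x\cup R_x$, with a pendant $y$-vertex at each vertex of $R_x$. An induced $P_6$ has at most four vertices in $Q_x\cup R_x$, so both its ends would be $y$-vertices. Their neighbors are adjacent, which gives a chord.

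*Correctness.* Take a perfect coloring of $G^*$ with $T^*$ blue. Each $y_i$ has degree two, so its neighbors $p$ and $r_i$ have different colors. Hence all $r$-vertices are red. The private neighbor of $v_i$ is then $r_i$ or $t_i$, so each $Q_x$ is monochromatic. Exactly one of the neighbors $y_i,v_i$ of $r_i$ is blue, so $v_i$ is blue if and only if $y_i$ is red. Finally, $p$ has exactly one red neighbor, which is one of $y_1,y_2,y_3$. Thus declaring $x$ true when $Q_x$ is blue gives a 1-in-3 assignment.

Conversely, given a 1-in-3 assignment, use $\sigma_k$ as before, but recolor $p$ blue. Color $r_1,r_2,r_3,y_k$ red and $y_i,y_j$ blue. In the list of cut edges of $\sigma_k$, the edge $pv_k$ is replaced by $py_k$, $r_kv_k$, $y_ir_i$ and $y_jr_j$. All the added cliques are monochromatic, so the coloring is perfect. Fact 1 completes the proof. ∎

## 4. Polynomial results: Proof of Theorem 4

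Throughout this section, $G$ is a 4-chordal graph.

### 4.1. DPM in 4-chordal graphs

Call two edges *linked* if they lie on a common triangle or are opposite edges of a 4-cycle. A *class* is an equivalence class of the relation that linking generates. Propagating cut edges across 4-cycles is a familiar device, for instance in the theory of Cartesian products, and we claim no novelty for it.

**Lemma 4.** *Every matching cut of $G$ is a union of classes. Every class that is a matching is a matching cut.*

*Proof.* By Observation 1, two linked edges are either both cut or both uncut in a valid coloring. This proves the first claim.

Let the class $M$ be a matching. It contains no edge of a triangle, since it would then contain all three. It also contains an even number of edges of each 4-cycle. As $G$ is 4-chordal, $M$ meets every induced cycle in an even number of edges. Splitting along a chord and using induction on the length, we get the same for every cycle.

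Fix a root in each component. Color each vertex by the parity of the number of $M$-edges on a path from the root to it. This is well defined, and the cut edges are exactly those of $M$. ∎

If $G$ is disconnected, the empty set is a matching cut, and DPM just asks for a perfect matching. If $G$ is connected, every matching cut is non-empty and so contains a class. By Lemma 4, $G$ then has a disconnected perfect matching if and only if some class $M$ is a matching and $G-V(M)$ has a perfect matching.

The classes are found by inspecting all pairs of edges. There are at most $|E(G)|$ of them, and perfect matchings can be found in polynomial time [4]. This settles DPM. Omitting the perfect matching test gives Theorem 2.

### 4.2. PMC in 4-chordal graphs

For a vertex $v$ of a graph $H$, let $U(v)$ be the set of neighbors $u$ such that $uv$ lies on no triangle of $H$. The next lemma is in the spirit of the results on simplicial paths in [3].

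**Lemma 5.** *Every non-empty 4-chordal graph $H$ has a vertex $v$ such that $|U(v)|\le1$, or some vertex $w\notin N[v]$ is adjacent to all of $U(v)$.*

*Proof.* Among the induced paths with no edge on a triangle, take a maximal one, $v_0v_1\dots v_\ell$, and put $v=v_0$. Suppose $|U(v)|\ge2$. Then $\ell\ge1$ by maximality.

Let $u\in U(v)\setminus\{v_1\}$. Since the path is induced, $u$ is not on it. By maximality, $u$ is adjacent to some $v_i$ with $i\ge1$. For the least such $i$, the cycle $uv_0\dots v_i$ is induced and has length $i+2$. It is not a triangle, and $H$ is 4-chordal, so $i=2$. Hence $w=v_2$ is adjacent to all of $U(v)$. ∎

**Lemma 6.** *In polynomial time, one can either determine that $G$ has no perfect coloring, or partition $V(G)$ into blocks with the following properties. Each block induces an edge or a 4-cycle, and in every perfect coloring each vertex has its private neighbor in its own block.*

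*Proof.* We remove blocks one at a time. Let $H$ be the remaining graph, and suppose it is non-empty. In any perfect coloring of $G$ the removed vertices are paired among themselves, so the restriction to $H$ is perfect.

Find $v$, and $w$ if needed, as in Lemma 5 by trying all choices in $H$. Triangles are monochromatic, so the private neighbor of $v$ lies in $U=U(v)$.

- If $U=\{u\}$, take $\{u,v\}$ as the next block.
- If $U=\{u,u'\}$, then $vuwu'$ is an induced 4-cycle with a cut edge at $v$. By Observation 1 it has two opposite cut edges. Take its vertex set as the next block.
- If $|U|\ge3$, then $v$, $w$ and any three vertices of $U$ span a $K_{2,3}$, so $U\cup\{v\}$ is monochromatic. In this case, and when $U=\emptyset$, the vertex $v$ has no private neighbor, and there is no perfect coloring. ∎

Given the blocks, a coloring is perfect if and only if no edge between blocks is cut and the coloring is perfect on each block. On a 4-cycle, the latter means that the two neighbors of each vertex have different colors. So the conditions are:

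- the ends of each edge between two blocks have the same color;
- the vertices of each two-vertex block have different colors;
- opposite vertices of each four-vertex block have different colors.

These are linear equations over $\mathbb F_2$, so their solvability can be decided in polynomial time. This completes the proof of Theorem 4. ∎

## 5. Conclusions

The hardness theorem of Le and Le follows from the three possible colorings of their gadget. Their algorithmic theorem follows from a parity argument and a maximal induced path.

For PMC, Theorem 5 lowers the known hardness thresholds to $P_{13}$-free graphs and to 7-chordal graphs. Among $k$-chordal graphs, only $k=5$ and $k=6$ remain open for this problem. The graph $G^*$ does not serve for MC or DPM, since one of its matching cuts separates the vertices $q,a_i,b_i$ of a single gadget from the rest. It would be interesting to know whether those two problems are also NP-complete in 7-chordal graphs.

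## References

[1] V. Bouquet, C. Picouleau. The complexity of the perfect matching-cut problem. *J. Graph Theory* 108 (2025), 432–462.

[2] V. Chvátal. Recognizing decomposable graphs. *J. Graph Theory* 8 (1984), 51–53.

[3] V. Chvátal, I. Rusu, R. Sritharan. Dirac-type characterizations of graphs without long chordless cycles. *Discrete Math.* 256 (2002), 445–448.

[4] J. Edmonds. Paths, trees, and flowers. *Canad. J. Math.* 17 (1965), 449–467.

[5] C. Feghali. A note on Matching-Cut in $P_t$-free graphs. *Inform. Process. Lett.* 179 (2023), 106294.

[6] P. Heggernes, J. A. Telle. Partitioning graphs into generalized dominating sets. *Nordic J. Comput.* 5 (1998), 128–142.

[7] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63 (2001), 512–530.

[8] H.-O. Le, V. B. Le. Complexity and algorithms for matching cut problems in graphs without long induced paths and cycles. arXiv:2307.05402. Preliminary version in WG 2023.

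[9] V. B. Le, J. A. Telle. The perfect matching cut problem revisited. *Theoret. Comput. Sci.* 931 (2022), 117–130.

[10] F. Lucke, J. Marchand, J. Olbrich. Finding minimum matching cuts in $H$-free graphs. arXiv:2502.18942.

[11] F. Lucke, D. Paulusma, B. Ries. Finding matching cuts in $H$-free graphs. *Algorithmica* 85 (2023), 3290–3322.

[12] B. M. E. Moret. *The Theory of Computation.* Addison-Wesley, 1998.

[13] A. M. Moshi. Matching cutsets in graphs. *J. Graph Theory* 13 (1989), 527–536.

[14] T. J. Schaefer. The complexity of satisfiability problems. *Proc. STOC 1978*, 216–226.
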